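\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sy}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\newcommand{\va}{\mathsf a}
\newcommand{\vb}{\mathsf b}
\DeclareMathOperator{\tr}{tr}

\title{A necessary and sufficient condition for synchronization of heterogeneous networks with time-dependent linear diffusive coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

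\begin{document}
\maketitle

\begin{abstract}
We determine which temporal networks synchronize all heterogeneous agents that obey a given one-sided Lipschitz bound. The weights may be signed and need only be locally integrable in time. Synchronization up to a constant holds if and only if a linear differential matrix inequality has suitably decaying solutions among the Laplacians of undirected graphs. The same inequality gives the exact worst-case error at every time. The condition is sufficient for agents of any dimension $M$. For $N$ nodes it is necessary when $M\ge N-1$, and this range cannot be enlarged. For static networks we deduce that a semidefinite bound of Wu is the sharp threshold, beyond which stable nonsynchronous equilibria appear. This threshold can be $O(\log N/N)$ even when all nonzero Laplacian eigenvalues equal one.
\end{abstract}

\section{Introduction}

In many biological, technological and social systems, the links between units appear, vanish and change strength while the units evolve \cite{HS}. A basic question about such temporal networks is whether the coupling forces the units to move together \cite{Ghosh}. Since real units are never identical, one asks for errors that are small when the units are similar, and this is called synchronization up to a constant.

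We consider $N\ge2$ agents governed by
\begin{equation}\label{net}
\dot x_i=f_i(t,x_i)+\sum_{k=1}^N a_{ik}(t)(x_k-x_i),\qquad x_i\in\R^M,\quad i=1,\dots,N,
\end{equation}
where $A=(a_{ij})$ is real and locally integrable. The agents are known only through the inequalities
\begin{equation}\label{osl}
\langle x-y,f_i(t,x)-f_j(t,y)\rangle\le\alpha_{ij}(t)|x-y|^2+\beta(t).
\end{equation}
The rates $\alpha_{ij}$ limit how fast uncoupled trajectories separate, and $\beta$ measures heterogeneity. Jard\'on-Kojakhmetov, Kuehn and Longo \cite[Theorem 3.6]{JKL} proved synchronization up to a constant under a row-dominance condition. It can be written as $\gamma_{ij}(t)\ge\overline\gamma>0$ for all $i<j$ and almost all $t$, where
\begin{equation}\label{gij}
\gamma_{ij}=2\Big(a_{ij}+a_{ji}+\sum_{k\ne i,j}\min\{a_{ik},a_{jk}\}-\alpha_{ij}\Big).
\end{equation}
For nonnegative rates, this requires any two nodes to be adjacent or to have a common in-neighbor at almost every instant.

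Other global criteria, mostly for identical agents, use the Lyapunov functions $\sum w_{ij}|x_i-x_j|^2$ of Wu and Chua \cite{WC,Wu03,Wu04,Wu21}, the connection graph method \cite{BBH}, the QUAD property \cite{DBR}, or joint connectivity \cite{Yang}. Heterogeneous static networks with strong coupling are treated in \cite{PL}. All these conditions are sufficient ones. The master stability function \cite{PC} and the Hajnal diameter \cite{LAJ} are sharp, but they describe only the linearization at a synchronous solution. To our knowledge, no necessary and sufficient condition was available for the class \eqref{osl} on general directed networks, even static ones.

We give such a condition. Let $L(t)$ be the Laplacian of $A(t)$, and take a common rate $\alpha_{ij}=\alpha$. The condition concerns the inequality
\begin{equation}\label{lmi}
\dot W\preceq L^\top W+WL-2\alpha W,
\end{equation}
whose unknown $W(t)$ is the Laplacian of an undirected graph with nonnegative weights. The results are as follows.
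\begin{itemize}[leftmargin=*]
\item For $M\ge N-1$, the largest error compatible with \eqref{osl} equals the infimum of a linear functional over the solutions of \eqref{lmi} (Theorem~\ref{thm:opt}).
\item If \eqref{lmi} has suitably decaying solutions, all networks in the class synchronize up to a constant, with an exponential estimate. If it does not, then for every $M\ge N-1$ there are asymptotically identical agents and a bounded solution that fails to synchronize (Theorem~\ref{thm:main}).
\item The theorem of \cite{JKL} corresponds to one particular solution of the inequality (Corollary~\ref{cor:row}). Under a mild bound, pair-dependent rates can be replaced by their minimum (Proposition~\ref{prop:min}).
\item For every $N\ge3$, necessity fails in all dimensions $M\le N-2$ (Theorem~\ref{thm:dim}).
\item For static networks the sharp threshold is the quantity $\mu(L)$ of Wu \cite{Wu03,Wu04} (Theorem~\ref{thm:static}). It is not bounded below by any fixed multiple of the spectral gap (Theorem~\ref{thm:gap}).
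\end{itemize}

The sufficiency argument is that of Wu and Chua with time-dependent weights, so our contribution lies in the converse statements. They combine Gram matrices, convex duality and interpolation of vector fields, as is done in the performance estimation of optimization algorithms \cite{THG,RTBG}. The closest result in spirit is due to Kharitenko and Scherer \cite{KS}. They showed that the O'Shea--Zames--Falb test for time-invariant Lur'e systems becomes exact when the dimension of the nonlinearity is left free. Without this freedom the test is not exact \cite{Kh}. Destabilizing nonlinearities are also extracted from dual matrix inequalities in \cite{Gy}.

The paper is organized as follows. Section~\ref{sec:not} fixes the setting. Section~\ref{sec:sync} proves the optimal error bound and the main theorem, and then derives explicit conditions. Section~\ref{sec:dim} deals with the dimension of the agents, and Section~\ref{sec:static} with static networks.

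\section{Notation, assumptions and basic definitions}\label{sec:not}

Let $\one=(1,\dots,1)^\top\in\R^N$, let $\HH=\one^\perp$, and let $\Pi$ be the orthogonal projection onto $\HH$. The space $\Sy$ of symmetric $N\times N$ matrices with zero row sums carries the inner product $\langle W,G\rangle=\tr(WG)$. We regard its elements as operators on $\HH$, and the symbols $\succeq$, $\succ$, inverses and square roots are understood there.

The matrices $E_{ij}=(e_i-e_j)(e_i-e_j)^\top$, $i<j$, form a basis of $\Sy$, and $\sum_{i<j}E_{ij}=N\Pi$. We write $W=\sum_{i<j}w_{ij}E_{ij}$ and put
\[
\W=\{W\in\Sy: w_{ij}\ge0\text{ for all }i<j\},\qquad |W|=\sum_{i<j}w_{ij}=\tfrac12\tr W .
\]
For $G\in\Sy$ we put $\xi_{ij}(G)=\langle E_{ij},G\rangle$ and $[G]=\max_{i<j}|\xi_{ij}(G)|$. The numbers $\xi_{ij}(G)$ are coordinates on $\Sy$, and $\xi_{ij}(\Pi)=2$.

A state $x=(x_1,\dots,x_N)$ is identified with the $N\times M$ matrix $X$ with rows $x_i^\top$. Its \emph{Gram matrix} $G=\Pi XX^\top\Pi$ satisfies $\xi_{ij}(G)=|x_i-x_j|^2$. The \emph{synchronization error} of a solution is
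\[
D(t)=\max_{i<j}|x_i(t)-x_j(t)|^2=[G(t)].
\]
The Laplacian has entries $L_{ik}=-a_{ik}$ for $k\ne i$ and satisfies $L\one=0$. For a function $\beta$ on an interval $I$, we put $\|\beta\|_S=\sup_\tau\int_{[\tau,\tau+1]\cap I}|\beta|$.

Time runs over $[t_0,\infty)$. As in \cite{JKL}, the $f_i$ are Lipschitz Carath\'eodory: they are Borel measurable, and on each compact subset of $\R^M$ they have a bound and a Lipschitz constant in $L^1_{loc}$. We use two assumptions.
\begin{enumerate}[label=(\textbf{A\arabic*}),leftmargin=36pt]
\item There are $\rho\in(0,\infty]$ and $\alpha_{ij},\beta\in L^1_{loc}$, with $\beta\ge0$, such that for almost every $t$ inequality \eqref{osl} holds for all $i,j$ and all $x,y$ with $|x|,|y|\le\rho$.
\item $\|\beta\|_S<\infty$.
\end{enumerate}
These are (H1) and (H3) of \cite{JKL}, with $\beta=\max\beta_{ij}$. Whenever (A1) is assumed, we consider only solutions with $|x_i(t)|\le\rho$ for all $i$. Hypothesis (H2) of \cite{JKL} supplies such a solution and is not otherwise needed. Unless pair-dependent rates are mentioned, we take $\alpha_{ij}=\alpha$. We then put $B=\Pi(\alpha I-L)$ and denote by $U(t,s)$ the principal matrix solution of $\dot y=B(t)y$ on $\HH$.

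\begin{definition}
A \emph{certificate} on $[s,T]$ is an absolutely continuous function $W:[s,T]\to\W$ such that
\[
\dot W+2\sum_{i<j}\alpha_{ij}w_{ij}E_{ij}\preceq L^\top W+WL\qquad\text{almost everywhere.}
\]
\end{definition}

For a common rate this is \eqref{lmi}, that is, $\dot W+B^\top W+WB\preceq0$. Equivalently, $U(t,s)^\top W(t)U(t,s)$ is nonincreasing in $t$ for the order $\preceq$. Our condition involves only the network and the rates.
\begin{enumerate}[label=(\textbf{C}),leftmargin=36pt]
\item There are $K,\gamma>0$ such that, for every $T>t_0$ and every pair $k<l$, some certificate on $[t_0,T]$ satisfies
\[
W(T)\succeq E_{kl}\qquad\text{and}\qquad |W(t)|\le Ke^{-\gamma(T-t)}\quad\text{for }t_0\le t\le T.
\]
\end{enumerate}
The conclusion we are after is the estimate
\begin{equation}\label{E}
D(T)\le Ke^{-\gamma(T-s)}D(s)+2K\int_s^Te^{-\gamma(T-t)}\beta(t)\,dt,\qquad t_0\le s\le T.
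\end{equation}
Splitting the integral into unit intervals bounds the last term by $2K\|\beta\|_S/(1-e^{-\gamma})$. So \eqref{E} and (A2) give synchronization up to a constant in finite time, as in \cite{JKL}.

\begin{remark}\label{rem:iter}
Let $V$ be comparable to $D$ up to fixed constants. Suppose that there are $\tau,C>0$ and $\kappa<1$ such that $V(s+\tau)\le\kappa V(s)+C\int_s^{s+\tau}\beta$ for $s$ in an arithmetic progression of step $\tau$. Suppose also that $D(T)\le C(D(s)+\int_s^T\beta)$ whenever $0\le T-s\le\tau$. Then iteration gives \eqref{E}, with $K$ and $\gamma$ depending only on these constants.
\end{remark}

\section{Synchronization}\label{sec:sync}

We first replace the class of all networks by a convex set.

\begin{definition}
Let $G$ be a locally absolutely continuous function from an interval to $\Sy$, and put $R_G=\dot G-BG-GB^\top$. For $0\le\beta\in L^1_{loc}$, the pair $(G,\beta)$ is \emph{admissible} if $G\succeq0$ and $\xi_{ij}(R_G)\le2\beta$ almost everywhere, for all $i<j$.
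\end{definition}

The Gram matrix of a solution of \eqref{net} satisfies
\[
\xi_{ij}(R_G)=2\langle x_i-x_j,f_i(t,x_i)-f_j(t,x_j)\rangle-2\alpha|x_i-x_j|^2 ,
\]
so it is admissible under (A1). Admissible pairs form a convex cone. If $(G,\beta)$ is admissible and $\chi\ge0$ is locally absolutely continuous, then
\begin{equation}\label{cut}
\big(\chi G,\ \chi\beta+\tfrac12\max\{\dot\chi,0\}[G]\big)\quad\text{is admissible.}
\end{equation}
We also use
\[
G^0(t)=e^{-2\int_s^t\|B\|}\,\Pi,\qquad W^0(t)=e^{2\int_t^T\|B\|}\,\Pi .
\]
Since $\pm(B+B^\top)\preceq2\|B\|\Pi$, the pair $(G^0,0)$ is admissible and $W^0$ is a certificate.

\begin{lemma}\label{lem:upper}
Let $W$ be a certificate on $[s,T]$ and let $(G,\beta)$ be admissible. Then
\begin{equation}\label{weak}
\langle W(T),G(T)\rangle\le|W(s)|\,[G(s)]+2\int_s^T\beta|W|\,dt .
\end{equation}
The same holds for the Gram matrix of a solution under (A1) with pair-dependent rates.
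\end{lemma}

\begin{proof}
We have $\frac d{dt}\langle W,G\rangle=\langle\dot W+B^\top W+WB,G\rangle+\sum w_{ij}\xi_{ij}(R_G)\le2\beta|W|$. For a solution with pair-dependent rates, \eqref{osl} gives
\[
\frac d{dt}\langle W,G\rangle\le\Big\langle\dot W-L^\top W-WL+2\sum\alpha_{ij}w_{ij}E_{ij},\,G\Big\rangle+2\beta|W|\le2\beta|W|.
\]
It remains to integrate.
\end{proof}

Taking $W=W^0$ and using $E_{kl}\preceq2\Pi$, we obtain for all admissible pairs
\begin{equation}\label{gron}
[G(T)]\le2Ne^{2\int_s^T\|B\|}\Big([G(s)]+\int_s^T\beta\Big).
\end{equation}

Next we show that admissible pairs come from actual networks. Kirszbraun's theorem \cite{Kir} states that a $1$-Lipschitz map from a subset of a Euclidean space to another Euclidean space has a $1$-Lipschitz extension to the whole space. We need a version that depends continuously on the data. Constructions of this kind are known \cite{RS,ALM}, and we include a short one.

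\begin{lemma}\label{lem:kir}
There is a continuous map $(z,p,q)\mapsto\mathcal K(z;p,q)$ from $\R^n\times(\R^n)^N\times(\R^M)^N$ to $\R^M$ that is $1$-Lipschitz in $z$ and has the following property. If $|q_i-q_j|\le|p_i-p_j|$ for all $i,j$, then $\mathcal K(p_i;p,q)=q_i$ for all $i$.
\end{lemma}

\begin{proof}
For a probability vector $\lambda\in\R^N$, put $\bar p=\sum\lambda_ip_i$, $\bar q=\sum\lambda_iq_i$ and
\begin{align*}
\Theta_z(\lambda)&=\tfrac12\sum_{i,j}\lambda_i\lambda_j\big(|q_i-q_j|^2-|p_i-p_j|^2\big)-2|z-\bar p|^2\\
&=\sum_i\lambda_i\big(|q_i|^2-|p_i|^2\big)-|\bar q|^2-|\bar p|^2+4\langle z,\bar p\rangle-2|z|^2 .
\end{align*}
Let $\lambda$ and $\lambda'$ maximize $\Theta_z$ and $\Theta_{z'}$. Adding the two first-order optimality conditions gives
\[
|\bar q-\bar q'|^2\le2\langle z-z',\bar p-\bar p'\rangle-|\bar p-\bar p'|^2\le|z-z'|^2 .
\]
Hence $\mathcal K(z;p,q):=\bar q$ is well defined and $1$-Lipschitz in $z$. It is jointly continuous because the simplex is compact and limits of maximizers are maximizers. Under the stated inequalities $\Theta_{p_i}\le0$, with equality at $\lambda=e_i$.
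\end{proof}

\begin{lemma}\label{lem:real}
Let $M\ge N-1$ and $\delta>0$. Let $(G,\beta)$ be admissible on $[s,T]$ or on $[s,\infty)$, with $G\succ0$. Then there are agents satisfying (A1) with $\rho=\infty$ and the given $\alpha,\beta$, and a solution of \eqref{net} with $\sum_ix_i=0$ whose Gram matrix is $\theta(t)G(t)$, where $e^{-\delta}\le\theta\le1$. The $f_i$ are globally Lipschitz in $x$ with a constant in $L^1_{loc}$, and they coincide if $\beta=0$.
\end{lemma}

\begin{proof}
Put $m=1+\|R_G\|$. Choose a positive continuous function $\ep(t)$ with $\int\ep m\le\delta$. Let $\theta=\exp(-\int_s^t\ep m)$, $G_1=\theta G$ and $R_1=R_{G_1}=\theta(R_G-\ep mG)$. Then
\[
\xi_{ij}(R_1)\le2\beta-c\,m,\qquad\text{where }c=\theta\ep\min_{i<j}\xi_{ij}(G)
\]
is positive and continuous.

Since $M\ge\dim\HH$, there is an $N\times M$ matrix $X(s)$ with columns in $\HH$ and $X(s)X(s)^\top=G_1(s)$. Let $X$ solve $\dot X=(B+\frac12R_1G_1^{-1})X$. Then $XX^\top=G_1$, because both sides solve the same linear initial value problem. Let $v_i^\top$ be the rows of $V=\dot X+LX-\alpha X$. From $\Pi V=\frac12R_1G_1^{-1}X$ we get
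\[
2\langle x_i-x_j,v_i-v_j\rangle=\xi_{ij}(R_1),\qquad|v_i-v_j|\le C\,m,
\]
for a positive continuous function $C(t)$. With $h=c/(C^2m)$ it follows that $1/h\in L^1_{loc}$ and
\[
|x_i-x_j+h(v_i-v_j)|^2\le|x_i-x_j|^2+2h\beta .
\]

Thus the points $p_i=(x_i,\sqrt{h\beta}\,e_i)\in\R^{M+N}$ and $q_i=x_i+hv_i$ satisfy the inequalities of Lemma~\ref{lem:kir} for almost every $t$. Choose Borel representatives of all functions of $t$, and define
\[
g_i(t,x)=\frac1{h(t)}\Big(\mathcal K\big((x,\sqrt{h(t)\beta(t)}\,e_i);p(t),q(t)\big)-x\Big),\qquad f_i=\alpha x+g_i .
\]
Each $f_i$ is Borel measurable and has Lipschitz constant $|\alpha|+2/h$. Moreover $f_i(t,x_i(t))=\alpha x_i+v_i$ almost everywhere. This function is locally integrable, so $f_i$ is Lipschitz Carath\'eodory and $X$ solves \eqref{net}. Finally, for all $i,j,x,y$,
\[
\big|x-y+h\big(g_i(t,x)-g_j(t,y)\big)\big|^2\le|x-y|^2+2h\beta .
\]
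Expanding the square gives $\langle x-y,g_i(t,x)-g_j(t,y)\rangle\le\beta$. Outside the given interval we set $f_i=\alpha x$.
\end{proof}

The last ingredient produces certificates from bounds on admissible pairs.

\begin{lemma}\label{lem:dual}
Let $s<T$ and $0\preceq Q\in\Sy$. Let $\mathcal D$ be a nonempty convex set of pairs $(d,\beta)$ with $d>0$ and $0\le\beta\in L^1([s,T])$. Assume that
\[
v^*=\sup\big\{\langle Q,G(T)\rangle:\ (d,\beta)\in\mathcal D,\ (G,\beta)\text{ admissible},\ [G(s)]\le d\big\}<\infty .
\]
Then there is a bounded left-continuous function $\omega:[s,T]\to[0,\infty)$ with
\begin{equation}\label{om}
d\,\omega(s)+2\int_s^T\beta\omega\,dt\le v^*\qquad\text{for all }(d,\beta)\in\mathcal D .
\end{equation}
Furthermore, there are certificates $W_n$ with $W_n(T)\succeq Q$ such that, uniformly on $[s,T]$,
\begin{equation}\label{avg}
|W_n(t)|-n\int_{t-1/n}^t\omega(\max\{r,s\})\,dr\longrightarrow0 .
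\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega$ be the convex set of absolutely continuous $G:[s,T]\to\Sy$, not necessarily semidefinite, such that $\xi_{ij}(G(s))\le d$ and $\xi_{ij}(R_G)\le2\beta$ for all $i<j$ and some $(d,\beta)\in\mathcal D$. Then $v^*$ is the supremum of $\langle Q,G(T)\rangle$ over the $G\in\Omega$ with $G\succeq0$.

We apply the Lagrange multiplier theorem \cite[\S8.3, Theorem 1]{Lu} in the following form. Let $\Omega$ be a convex subset of a normed space, and suppose that it meets the interior of a convex cone $P$. If a linear functional $\ell$ has finite supremum $v^*$ on $\Omega\cap P$, then $\ell+\Lambda\le v^*$ on $\Omega$ for some continuous linear functional $\Lambda$ that is nonnegative on $P$. Here the space is $C([s,T],\Sy)$, the cone is $\{G\succeq0\}$, and $\frac d2G^0\in\Omega$ is an interior point of the cone. By the Riesz representation theorem, $\Lambda$ is a measure with positive semidefinite values in $\Sy$. Define
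\[
W(t)=U(T,t)^\top QU(T,t)+\int_{[t,T]}U(r,t)^\top d\Lambda(r)\,U(r,t).
\]
This function is bounded, left-continuous and positive semidefinite, and $W(T)\succeq Q$. Also $\widetilde W(t)=U(t,s)^\top W(t)U(t,s)$ is nonincreasing.

Variation of constants gives $G(t)=U(t,s)G(s)U(t,s)^\top+\int_s^tU(t,r)R_G(r)U(t,r)^\top dr$. By Fubini's theorem, the multiplier inequality becomes
\[
\sum_{i<j}w_{ij}(s)\,\xi_{ij}(G(s))+\int_s^T\sum_{i<j}w_{ij}\,\xi_{ij}(R_G)\,dt\le v^*\qquad\text{for all }G\in\Omega .
\]
The data $G(s)\in\Sy$ and $R_G\in L^1$ can be prescribed freely, and in $\Omega$ their coordinates can be decreased at will. Hence $W(s)\in\W$, and $W(t)\in\W$ for almost every $t$. Choosing $G(s)=\frac d2\Pi$ and $R_G=\beta\Pi$ gives \eqref{om} with $\omega=|W|$.

It remains to smooth $W$. Put
\[
\widehat W_n(t)=U(s,t)^\top\Big(n\int_{t-1/n}^t\widetilde W(\max\{r,s\})\,dr\Big)U(s,t).
\]
The middle factor is Lipschitz, nonincreasing, and $\succeq\widetilde W(t)$. So $\widehat W_n$ satisfies \eqref{lmi} and $\widehat W_n(T)\succeq Q$. Since $U$ is uniformly continuous, $\widehat W_n(t)$ differs by a uniform $o(1)$ from $n\int_{t-1/n}^tW(\max\{r,s\})\,dr$, which lies in $\W$. All weights of $W^0$ are at least $1/N$. Therefore $W_n=\widehat W_n+\ep_nW^0$ takes values in $\W$ for suitable $\ep_n\downarrow0$, and it has the required properties.
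\end{proof}

\subsection{The optimal bound on the errors}

The bound of Lemma~\ref{lem:upper} cannot be improved, for any network and on any time interval.

\begin{theorem}\label{thm:opt}
Let $M\ge N-1$, $s<T$, $d>0$, $0\le\beta\in L^1([s,T])$ and $0\preceq Q\in\Sy$. Then
\[
\sup\,\langle Q,G(T)\rangle=\inf\Big\{d\,|W(s)|+2\int_s^T\beta|W|\,dt:\ W\text{ a certificate on }[s,T],\ W(T)\succeq Q\Big\}.
\]
The supremum is over all agents satisfying (A1) with $\rho=\infty$ and the given $\alpha,\beta$, and over all solutions with $D(s)\le d$. For $Q=E_{kl}$, the left-hand side is the worst-case value of $|x_k(T)-x_l(T)|^2$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:upper} gives ``$\le$''. Apply Lemma~\ref{lem:dual} with $\mathcal D=\{(d,\beta)\}$, noting that $v^*<\infty$ by \eqref{gron}. By \eqref{avg} and left-continuity, $|W_n|\to\omega$ pointwise and boundedly. So the infimum is at most $v^*$.

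Now let $(G,\beta)$ be admissible with $[G(s)]\le d$. For $0<\ep<1$, the function $(1-\ep)G+\frac{\ep d}2G^0$ has the same properties and is positive definite. Apply Lemma~\ref{lem:real} to it and let $\ep,\delta\to0$. This shows that the supremum is at least $v^*$.
\end{proof}

\subsection{Characterization of synchronization up to a constant}

We can now prove the main result. Statements (c) and (d) below are purely qualitative, and nothing beyond local integrability is assumed of $A$ and $\alpha$.

\begin{theorem}\label{thm:main}
Let $A$ and $\alpha$ be locally integrable, and fix $M_0\ge N-1$. The following are equivalent.
\begin{enumerate}[label=\upshape(\alph*)]
\item Condition (C) holds.
\item There are $K,\gamma>0$ such that \eqref{E} holds in every dimension, for all agents satisfying (A1).
\item In dimension $M_0$, whenever (A1) with $\rho=\infty$ and (A2) hold, $D$ is bounded along every solution.
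\item In dimension $M_0$, whenever (A1) with $\rho=\infty$ holds and $\int_t^{t+1}\beta\to0$, every bounded solution satisfies $D(t)\to0$.
\end{enumerate}
The implication (a)$\Rightarrow$(b) preserves $K$ and $\gamma$, and it also holds for pair-dependent rates. Conversely, (b) implies (a) with the same $\gamma$ and any larger $K$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:upper}, applied to each pair $k<l$, gives (a)$\Rightarrow$(b). Statement (b) implies (c) and (d) by the bound following \eqref{E}. For the converse, define
\[
P(s)=\sup\big\{[G(T)]:\ T>s,\ (G,\beta)\text{ admissible on }[s,T],\ G(s)=0,\ \|\beta\|_S\le1\big\}.
\]

\emph{Step 1: each of (c) and (d) implies that $P(s)<\infty$ for some $s$.}
Suppose that $P\equiv\infty$. Put $\ell_n=n$ in case (c) and $\ell_n=1$ in case (d), and let $s_1=t_0$. Given $s_n$, scaling yields an admissible pair on some $[s_n,T_n]$ with $G(s_n)=0$, $\|\beta\|_S\le1/n$ and $[G(T_n)]\ge\ell_n$. After shortening the interval, we may assume that $[G]\le\ell_n$ on it, with equality at $T_n$. Put $s_{n+1}=T_n+1$, and continue the pair to $[T_n,s_{n+1}]$ by
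\[
\beta=0,\qquad G(t)=\chi(t)\,U(t,T_n)G(T_n)U(t,T_n)^\top .
\]
Here $\chi$ is Lipschitz and decreases from $1$ to $0$ so quickly that $[G]\le2\ell_n$.

By \eqref{cut} we obtain an admissible pair on $[t_0,\infty)$, with $\|\beta\|_S\le1$ and $\int_t^{t+1}\beta\to0$. Apply Lemma~\ref{lem:real} to $(G+G^0,\beta)$ with $\delta=1$. The resulting solution has $D(T_n)\ge\ell_n/e$, which contradicts (c) in the first case. In the second case $|x_i|^2\le D\le4$, because $\sum x_i=0$, and this contradicts (d).

\emph{Step 2: if $P(s_*)<\infty$, then \eqref{E} holds with $D=[G]$ for all admissible pairs.}
Extension by zero shows that $P(s)\le P(s_*)$ for $s\ge s_*$. Let $(G,\beta)$ be admissible on $[s,T]$ with $s\ge s_*$. Use \eqref{cut} with $\chi=\min\{1,(t-s)/\ep\}$ and let $\ep\to0$. By homogeneity,
\[
[G(T)]\le P(s_*)\big(\tfrac12[G(s)]+\|\beta\|_S\big).
\]
Together with \eqref{gron} on $[t_0,s_*]$, this gives a constant $C$ such that every admissible pair on every $[s,T]\subset[t_0,\infty)$ satisfies
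\begin{equation}\label{perron}
\max_{[s,T]}\,[G]\le C\big([G(s)]+\|\beta\|_S\big).
\end{equation}
We conclude by a perturbation argument familiar from Perron-type theorems for linear equations \cite{MS}. Put $\gamma=1/C$, $\chi=e^{\gamma(t-s)}$ and $y=\max_{[s,T]}[\chi G]$. By \eqref{cut} and \eqref{perron},
\[
y\le C\Big([G(s)]+\int_s^Te^{\gamma(t-s)}\beta\,dt+\frac\gamma2\,y\Big).
\]
The last term contributes $y/2$ and can be absorbed. This gives \eqref{E} with $K=2C$.

\emph{Step 3: if \eqref{E} holds for all admissible pairs, then (C) holds with the same $\gamma$ and any larger $K$.}
Fix $T$ and $k<l$, and put $\phi(t)=Ke^{-\gamma(T-t)}$. Apply Lemma~\ref{lem:dual} with $s=t_0$, $Q=E_{kl}$ and
\[
\mathcal D=\Big\{(d,\beta):\ d\,\phi(t_0)+2\int_{t_0}^T\beta\phi\,dt\le1\Big\}.
\]
Then $v^*\le1$, so \eqref{om} gives $\omega(t_0)\le\phi(t_0)$ and $\omega\le\phi$ almost everywhere. Since $\phi$ is increasing, \eqref{avg} gives $|W_n|\le\phi+o(1)$ uniformly. As $\phi$ is bounded below on $[t_0,T]$, the claim follows for large $n$.

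The three steps prove (c)$\Rightarrow$(a) and (d)$\Rightarrow$(a). Finally, assume (b). Applying Lemma~\ref{lem:real} to $G+\ep G^0$ and letting $\ep,\delta\to0$ shows that \eqref{E} holds for all admissible pairs, with the same constants. Step 3 then gives the last assertion.
\end{proof}

\begin{remark}
The counterexample to (d) can be made dissipative. Let $\pi$ be the nearest-point projection onto the ball of radius $2$, and add $-k(t)(x-\pi x)$ to every $f_i$, with $k\ge0$. This preserves (A1) and the constructed solution. Let $r=\max|x_i|$, and let $m\in L^1_{loc}$ be such that the original right-hand sides are bounded by $m(t)(1+r)$. With $k=4m+2$ we get $\dot r\le-r$ whenever $r\ge4$. So all solutions are ultimately bounded.
\end{remark}

When the coefficients are bounded in the mean, identical agents already detect (C), and one Lyapunov function suffices.

\begin{corollary}\label{cor:bg}
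Assume that $\|\alpha\|_S<\infty$ and $\|a_{ij}\|_S<\infty$ for all $i,j$. Then (a)--(d) are also equivalent to each of the following.
\begin{enumerate}[label=\upshape(\alph*),start=5]
\item There are $K,\gamma>0$ such that $D(T)\le Ke^{-\gamma(T-s)}D(s)$, $T\ge s\ge t_0$, for all identical agents in dimension $M_0$ that satisfy (A1) with $\rho=\infty$ and $\beta=0$.
\item There are $c,C,\gamma>0$ and a locally absolutely continuous $W:[t_0,\infty)\to\W$ with
\[
c\Pi\preceq W\preceq C\Pi,\qquad\dot W\preceq L^\top W+WL-(2\alpha+\gamma)W .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By assumption, $U(t,s)$ is bounded when $|t-s|$ is bounded. Clearly (b)$\Rightarrow$(e). Assume (e), and take $\tau$ with $Ke^{-\gamma\tau}<\frac12$. Theorem~\ref{thm:opt} with $\beta=0$ uses only identical agents, by Lemma~\ref{lem:real}. For every $s$ and $k<l$, it gives a certificate on $[s,s+\tau]$ with $W(s+\tau)\succeq E_{kl}$ and $|W(s)|\le\frac12$. These certificates are uniformly bounded, since $W(t)\preceq U(s,t)^\top W(s)U(s,t)$. So \eqref{weak} gives $D(s+\tau)\le\frac12D(s)+C\int_s^{s+\tau}\beta$ for all agents satisfying (A1). Now \eqref{gron} and Remark~\ref{rem:iter} give (b).

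If (f) holds, the functions $\frac2ce^{-\gamma(T-t)}W(t)$ verify (C). Conversely, assume (C) and put $T_n=t_0+n$. Summing over the pairs gives certificates $W^n$ on $[t_0,T_n]$ with $W^n(T_n)\succeq\Pi$ and $|W^n(t)|\le K'e^{-\gamma(T_n-t)}$. Put
\[
Z_n(t)=\min\{1,T_n-t\}\,e^{\gamma(T_n-t)/2}\,W^n(t)\quad\text{for }t\le T_n,\qquad Z_n(t)=0\quad\text{for }t>T_n .
\]
Then $J_n:=-\dot Z_n-B^\top Z_n-Z_nB-\frac\gamma2Z_n\succeq0$. The series $W=\sum Z_n$ converges locally uniformly and is bounded. Integrating $\tr J_n$ shows that $\sum J_n$ converges in $L^1_{loc}$. Hence $W$ is locally absolutely continuous and satisfies the differential inequality in (f) with $\gamma/2$. For the lower bound, choose $n$ with $1\le T_n-t<2$. Then $W(t)\succeq W^n(t)\succeq U(T_n,t)^\top U(T_n,t)\succeq c\Pi$.
\end{proof}

Pair-dependent rates reduce to a common one, because (A1) improves itself.

\begin{proposition}\label{prop:min}
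Given rates $\alpha_{ij}$, put $\alpha=\min_{i,j}\alpha_{ij}$ and $\sigma=\max_{i,j}\alpha_{ij}-\alpha$, and assume that $\|\sigma\|_S<\infty$. Then each of (b), (c), (d) holds for the rates $\alpha_{ij}$ if and only if (C) holds for the common rate $\alpha$.
\end{proposition}

\begin{proof}
Necessity follows from Theorem~\ref{thm:main}, since $\alpha\le\alpha_{ij}$. For sufficiency, fix $t$ and choose $k,l$ with $\alpha_{kl}(t)=\alpha(t)$. For $0<\theta\le\frac13$, put $z=x-y$, $x'=x-\theta z$ and $y'=y+\theta z$. By (A1),
\begin{align*}
\langle z,f_i(t,x)-f_k(t,x')\rangle&\le\theta\alpha_{ik}|z|^2+\beta/\theta,\\
\langle z,f_k(t,x')-f_l(t,y')\rangle&\le(1-2\theta)\alpha|z|^2+\beta/(1-2\theta),\\
\langle z,f_l(t,y')-f_j(t,y)\rangle&\le\theta\alpha_{lj}|z|^2+\beta/\theta .
\end{align*}
Adding these gives (A1) with the common rate $\alpha+2\theta\sigma$ and heterogeneity $3\beta/\theta$. If $W$ is a certificate for $\alpha$, then $e^{4\theta\int_t^T\sigma}W(t)$ is one for $\alpha+2\theta\sigma$. So (C) persists when $4\theta\|\sigma\|_S<\gamma$, and (b), (c), (d) follow.
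\end{proof}

\subsection{Explicit conditions}

Write $\xi_{ij}=|x_i-x_j|^2$. By polarization, the coupling contributes to $\dot\xi_{ij}$ the term
\begin{equation}\label{pol}
-\sum_ka_{ik}(\xi_{ij}+\xi_{ik}-\xi_{jk})-\sum_ka_{jk}(\xi_{ij}+\xi_{jk}-\xi_{ik}).
\end{equation}
We first recover the theorem of \cite{JKL}, in an integral form. The certificate solves the adjoint of the comparison system used there.

\begin{corollary}\label{cor:row}
Allow pair-dependent rates, and let $\gamma_*=\min_{i<j}\gamma_{ij}$, with $\gamma_{ij}$ as in \eqref{gij}. If $\int_s^T\gamma_*\ge\gamma(T-s)-\log K$ for all $T\ge s\ge t_0$, then (C) and \eqref{E} hold with these constants.
\end{corollary}

\begin{proof}
Put $\delta_{ij}=\alpha_{ij}-a_{ij}-a_{ji}-\frac12\sum_{k\ne i,j}(a_{ik}+a_{jk})$. As an identity of quadratic forms, \eqref{pol} reads
\[
2\alpha_{ij}E_{ij}-L^\top E_{ij}-E_{ij}L=2\delta_{ij}E_{ij}+\sum_{k\ne i,j}(a_{jk}-a_{ik})(E_{ik}-E_{jk}).
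\]
Drop the terms of the last sum that have negative coefficients. The right-hand side is then bounded above by $\sum_{k<l}\mathsf M_{ij,kl}E_{kl}$, where $\mathsf M$ has nonnegative off-diagonal entries and row sums $-\gamma_{ij}$. Solve $\dot w=-\mathsf M^\top w$ backward from $W(T)=E_{kl}$. The weights stay nonnegative, and $W$ is a certificate. Finally, $\frac d{dt}|W|=\sum\gamma_{ij}w_{ij}\ge\gamma_*|W|$, so $|W(t)|\le\exp(-\int_t^T\gamma_*)$.
\end{proof}

For nonnegative weights, connectivity is needed only over time windows. Let $\Phi(t,s)$ be the principal matrix solution of $\dot z=-L(t)z$, which is stochastic for $t\ge s$, and put
\[
\eta(t,s)=\min_{i,j}\sum_k\min\{\Phi_{ik}(t,s),\Phi_{jk}(t,s)\}.
\]
The next statement is in the spirit of \cite{Yang}, but it allows heterogeneous agents and unbounded weights.

\begin{corollary}\label{cor:pos}
Let $a_{ij}\ge0$ and $\|\alpha\|_S<\infty$. Then (C) holds if, for some $\tau>0$,
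\[
\sup_{s\ge t_0}\ e^{2\int_s^{s+\tau}\alpha}\Big(1-\frac{\eta(s+\tau,s)^2}N\Big)<1 .
\]
For $\alpha=0$, this condition is also necessary for \eqref{E}, in each dimension $M\ge1$.
\end{corollary}

\begin{proof}
Let $\Xi=(\xi_{ij})$, a symmetric matrix with zero diagonal. Dropping the terms $-a_{ik}\xi_{ik}$ and $-a_{jk}\xi_{jk}$ from \eqref{pol} gives
\[
\dot\Xi\le2\alpha\Xi-L\Xi-\Xi L^\top+2\beta\one\one^\top
\]
entrywise. On the diagonal this holds because the right-hand side is nonnegative. Since $\Xi(s)$ has zero diagonal, $(\Phi\Xi(s)\Phi^\top)_{ij}\le(1-\sum_k\Phi_{ik}\Phi_{jk})D(s)$, and $\sum_k\Phi_{ik}\Phi_{jk}\ge\eta^2/N$ by the Cauchy--Schwarz inequality. Variation of constants yields
\[
D(T)\le e^{2\int_s^T\alpha}\Big(1-\frac{\eta(T,s)^2}N\Big)D(s)+2\int_s^Te^{2\int_t^T\alpha}\beta(t)\,dt .
\]
Remark~\ref{rem:iter} gives (b), and hence (C).

For the converse take $f_i=0$. The best constant in $\max_{i,j}|(\Phi z)_i-(\Phi z)_j|\le\kappa\max_{i,j}|z_i-z_j|$ is Dobrushin's coefficient $\kappa=1-\eta$. So \eqref{E} gives $(1-\eta(s+\tau,s))^2\le Ke^{-\gamma\tau}$, and it suffices to take $\tau$ large.
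\end{proof}

\section{On the dimension of the agents}\label{sec:dim}

One might hope that (C) is necessary in every dimension. We show that the range $M_0\ge N-1$ in Theorem~\ref{thm:main} is exact. The example rests on a fact familiar from discrete geometry \cite{BC}: a contraction of a finite point set may need an extra dimension in order to be carried out continuously.

\begin{theorem}\label{thm:dim}
For every $N\ge3$ there are a smooth $1$-periodic $A$ with positive weights and a constant $\alpha$ with the following properties. Condition (C) fails, but there are $K,\gamma>0$ such that \eqref{E} holds for all agents of dimension $M\le N-2$ satisfying (A1).
\end{theorem}

\begin{proof}
\emph{Step 1: the network.}
Put $m=N-2$. Let $\widehat W(t)\in\W$ have weights $\hat w_{12}=\sin^2\pi t$ and $\hat w_{ij}=1$ otherwise. Then $\widehat W\succ0$, so $S=\widehat W^{1/2}$ is smooth and $1$-periodic. The basis of $\Sy$ dual to $(E_{ij})$ is $F_{ij}=-\frac12\Pi(e_ie_j^\top+e_je_i^\top)\Pi$. The matrix $S(0)F_{12}S(0)$ has rank two and trace $\hat w_{12}(0)=0$. Hence
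\[
S(0)F_{12}S(0)=\lambda\Delta,\qquad\Delta=\va\va^\top-\vb\vb^\top,
\]
for some $\lambda>0$ and orthonormal $\va,\vb\in\HH$.

Choose an orthogonal map $Z$ of $\HH$ such that $Z\vb=\vb$, $\det Z=-1$, $\langle Z\va,\va\rangle\ne0$, and $\va$ is a cyclic vector for $Z$ on $\HH\cap\vb^\perp$. To find one, take an orthogonal map of $\R^m$ with determinant $-1$ and simple complex spectrum. It has the eigenvalue $-1$, so it is not skew-symmetric. A generic unit vector is therefore cyclic and not orthogonal to its image. Now identify $\R^m$ isometrically with $\HH\cap\vb^\perp$, sending this vector to $\va$.

Let $\Sigma$ be the reflection that exchanges $\va$ and $\vb$, and put $O=Z\Sigma$. Then $O\va=\vb$ and $\det O=1$, so $O=e^{\Omega}$ with $\Omega$ skew-symmetric. Let $\varphi_1,\varphi_2\ge0$ be smooth and $1$-periodic, with integral one over a period, and supported in $(0,\frac12)$ and $(\frac12,1)$ modulo $1$, respectively. Define
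\[
\Gamma=-\varphi_1\va\va^\top+\varphi_2\Omega,\qquad B=S^{-1}(\Gamma S-\dot S),\qquad L=\alpha\Pi-B .
\]
Then $B=\Pi(\alpha I-L)$, and the weights $a_{ij}=\alpha/N+B_{ij}$ are positive for a large constant $\alpha$. In the variable $Y=SGS$ we have
\begin{equation}\label{Y}
\dot Y=\Gamma Y+Y\Gamma^\top+SR_GS .
\end{equation}
The transition matrix of $\dot y=\Gamma y$ between consecutive integers is $Oe^{-\va\va^\top}$.

\emph{Step 2: (C) fails.}
Let $\overline Y$ solve $\dot Y=\Gamma Y+Y\Gamma^\top$ between integers, with $\overline Y(n+)=\Pi-\va\va^\top$ for all $n\in\mathbb Z$. Then $\overline Y(n-)=\Pi-\vb\vb^\top$. So $\overline G=S^{-1}\overline YS^{-1}$ is nonzero, periodic and positive semidefinite. It has $R_{\overline G}=0$ between integers, and it jumps by $-F_{12}/\lambda$ at integers. Consequently $\langle W,\overline G\rangle$ is nonincreasing for every certificate $W$. Condition (C) would force $\overline G(T)\to0$, which is false.

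\emph{Step 3: singular Gram matrices decay.}
Put $V=\tr Y=\langle\widehat W,G\rangle$ and $J=[-\frac12,N-\frac12]$. We claim that there is $\ep>0$ such that every admissible pair on $J$ with $G(t)$ singular on $\HH$ for all $t$, with $V(-\frac12)=1$ and with $\int_J\beta\le\ep$ satisfies $V(N-\frac12)\le1-\ep$.

Otherwise there is a sequence of such pairs with $\int_J\beta\to0$ and $\liminf V(N-\frac12)\ge1$. We omit its index. Write $R_G=\beta\Pi-\sum u_{ij}F_{ij}$, where $u_{ij}\ge0$. By \eqref{Y},
\[
\dot V=-2\varphi_1\,\va^\top Y\va+\beta\tr\widehat W-\sum_{i<j}\hat w_{ij}u_{ij}.
\]
Hence $V\to1$ uniformly and $\int_J\hat w_{ij}u_{ij}\to0$. Since $G$ is bounded, integrating $\frac d{dt}\xi_{12}(G)=\xi_{12}(BG+GB^\top)+2\beta-u_{12}$ shows that $\int_Ju_{12}$ is bounded. Along a subsequence, $Y(-\frac12)$ converges and $\lambda u_{12}\,dt$ converges weakly to $\sum_nr_n\delta_n$, a sum of point masses at the integers of $J$.

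By variation of constants in \eqref{Y}, $Y(t)$ converges for noninteger $t$. The limit is positive semidefinite and has trace one. Its left and right limits $Y_n$ and $Y_n'$ at the integers satisfy
\[
Y_n'=Y_n-r_n\Delta,\qquad Y_{n+1}=Oe^{-\va\va^\top}Y_n'e^{-\va\va^\top}O^\top,\qquad 0\le n\le m .
\]
Equality of the traces forces $Y_n'\va=0$, so $Y_{n+1}=OY_n'O^\top$. For $1\le n\le m$ it follows that $Y_n\vb=0$ and $Y_n\va=r_n\va$. Thus $Y_n'=\Sigma Y_n\Sigma$ and $Y_{n+1}=ZY_nZ^\top$.

Therefore $Z^{1-n}\va$ is an eigenvector of $Y_1$ with eigenvalue $r_n$, for $1\le n\le m$. Consecutive vectors in this list are not orthogonal, so the $r_n$ coincide. The vectors span $\HH\cap\vb^\perp$, so $Y_1=(\Pi-\vb\vb^\top)/m$ and $r_1=1/m$.

For each late member of the sequence, choose $t_*$ with $\lambda\int_{1/2}^{t_*}u_{12}=r_1/2$. Then $t_*\to1$, and variation of constants gives $Y(t_*)\to Y_1-\frac{r_1}2\Delta\succ0$. This is impossible, because each $Y(t_*)$ is singular. The claim follows.

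If $M\le N-2$, Gram matrices of solutions are singular on $\HH$. When $\int_J\beta\le\ep V(-\frac12)$ we use the claim and homogeneity, and otherwise we use \eqref{gron}. In both cases
\[
V(N-\tfrac12)\le(1-\ep)V(-\tfrac12)+C\int_J\beta .
\]
Periodicity, \eqref{gron} and Remark~\ref{rem:iter} now give \eqref{E}.
\end{proof}

\section{An application to static networks}\label{sec:static}

Let $A$ and $\alpha$ be constant. Wu \cite{Wu03,Wu04} introduced
\[
\mu(L)=\sup\{\mu\in\R:\ L^\top W+WL\succeq2\mu W\text{ for some }W\in\W\text{ with }W\succ0\},
\]
which can be computed by semidefinite programming. He proved that identical agents synchronize if $\alpha<\mu(L)$. He also proved that $\mu(L)\le\mu_2(L)$, the smallest real part of an eigenvalue of $L$ on $\R^N/\R\one$, with equality when $L$ is normal; see also \cite{Wu21}. We show that $\mu(L)$ is the true threshold. A state is \emph{nonsynchronous} if its components are not all equal.

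\begin{theorem}\label{thm:static}
Let $A$ and $\alpha$ be constant.
\begin{enumerate}[label=\upshape(\roman*)]
\item $\mu(L)$ is the least $\lambda$ for which some nonsynchronous $x\in(\R^{N-1})^N$ satisfies
\begin{equation}\label{wit}
\langle x_i-x_j,(Lx)_i-(Lx)_j\rangle\le\lambda|x_i-x_j|^2\qquad\text{for all }i,j .
\end{equation}
\item Condition (C) holds if and only if $\alpha<\mu(L)$.
\item Suppose that a nonsynchronous $x\in(\R^M)^N$ satisfies \eqref{wit} with some $\lambda<\alpha$, as is the case if $\alpha>\mu(L)$ and $M\ge N-1$. Then there is a smooth, globally Lipschitz $f:\R^M\to\R^M$ with $\langle z-z',f(z)-f(z')\rangle\le\alpha|z-z'|^2$ such that \eqref{net} with $f_i=f$ has an exponentially stable nonsynchronous equilibrium.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $\lambda$ and put $\mathcal TW=L^\top W+WL-2\lambda W$. By separation, exactly one of the following holds: either $\mathcal TW\succ0$ for some $W\in\W$, or there is a nonzero $G\succeq0$ with $\langle\mathcal TE_{ij},G\rangle\le0$ for all $i<j$. In the first case $W\succ0$ automatically, since $Wz=0$ implies $z^\top(\mathcal TW)z=0$. So the first case is equivalent to $\lambda<\mu(L)$. Writing $G$ as a Gram matrix shows that the second case is \eqref{wit}.

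(ii) If $\alpha<\mu(L)$, a constant $W$ satisfies (f) of Corollary~\ref{cor:bg}. If $\alpha\ge\mu(L)$, the constant matrix $G\neq0$ from (i) is admissible with $\beta=0$. By \eqref{weak}, (C) then fails.

(iii) For small $\ep>0$, put $y=(I+\ep L)^{-1}x$ and $v=Ly$. If $x_i\ne x_j$, then by continuity $y_i\ne y_j$ and
\begin{equation}\label{strict}
\langle y_i-y_j,v_i-v_j\rangle<\alpha|y_i-y_j|^2 .
\end{equation}
If $x_i=x_j$, then $y_i-y_j=-\ep(v_i-v_j)$. In that case either \eqref{strict} holds, or $y_i=y_j$ and $v_i=v_j$.

Fix $k>\max\{\|L\|,-\alpha\}$, and define $f(z)=v_i-k(z-y_i)$ on the closed ball of radius $r$ about $y_i$. For small $r$ this is consistent. On the union of the balls, $g(z)=f(z)-\alpha z$ is Lipschitz and satisfies $\langle z-z',g(z)-g(z')\rangle\le-c|z-z'|^2$ for some $c>0$. So $z+hg(z)$ is $1$-Lipschitz there for small $h>0$. Extending this map by Kirszbraun's theorem extends $f$ to a Lipschitz field on $\R^M$ with one-sided constant $\alpha$.

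Convolve $f$ with an even mollifier supported in the ball of radius $r/2$. This preserves both constants and does not change $f$ near the $y_i$. Then $y$ is a nonsynchronous equilibrium, and the Jacobian there is the Hurwitz matrix $-(kI+L)\otimes I_M$.
\end{proof}

\begin{remark}
For a strongly connected graph with nonnegative weights, Corollary~\ref{cor:pos} with $\alpha=0$ gives $\mu(L)>0$. For $\alpha>0$, the critical value of a global coupling strength is therefore $\alpha/\mu(L)$. It is stated in \cite[Corollary 5.2]{JKL} that such graphs become row dominant under strong coupling. That is not so in general: the end nodes of a path on four nodes have $\gamma_{14}=-2\alpha$ at every coupling strength. The synchronization asserted there does follow from Theorem~\ref{thm:static}.
\end{remark}

\begin{example}[A weighted directed triangle]
Let $N=3$, $a_{13}=a_{21}=1$ and $a_{32}=4$, with all other weights zero. Row dominance requires $\alpha<1$, while the eigenvalues of $L$ are $0,3,3$. Along $\dot x=-Lx$, the differences $p=x_2-x_1$ and $q=x_3-x_2$ satisfy $\frac d{dt}(p^2+q^2)=-4p^2-8q^2$. So $W=E_{12}+E_{23}$ gives $\mu(L)\ge2$. The scalar state $x=(0,1,1)$ satisfies \eqref{wit} with $\lambda=2$. Hence the threshold is exactly $2$, in every dimension $M\ge1$.
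\end{example}

Strict inequality between $\mu$ and $\mu_2$ was observed numerically in \cite{Wu04}. We finish by showing that their ratio can be arbitrarily small. The example has all nonzero eigenvalues equal, so it is optimally synchronizable in the spectral sense of \cite{NM,DEP}. It is built from the reversed winning streak chain \cite{LP}.

\begin{theorem}\label{thm:gap}
For every $n\ge2$ there is a strongly connected network on $n+1$ nodes, with nonnegative weights, whose Laplacian has eigenvalues $0,1,\dots,1$ and satisfies $\mu(L)\le(1+\log n)/n$. For every $\alpha>(1+\log n)/n$, there is a smooth scalar $f$ with $f'\le\alpha$ for which this network has an exponentially stable nonsynchronous equilibrium.
\end{theorem}

\begin{proof}
Label the nodes $0,\dots,n$ and put $q=1-(\log n)/n$. Let $P$ be the transition matrix of the chain that moves from $k$ to $\min\{k+1,n\}$ with probability $q$, and to $0$ otherwise. After $n$ steps the state does not depend on the starting point, so $P$ has eigenvalues $1,0,\dots,0$. The stationary distribution is $\pi_k=(1-q)q^k$ for $k<n$ and $\pi_n=q^n$. The time reversal $\widehat P_{ij}=\pi_jP_{ji}/\pi_i$ is irreducible and has the same eigenvalues. Its nonzero entries are
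\[
\widehat P_{0j}=\pi_j,\qquad\widehat P_{k,k-1}=1\ \ (1\le k<n),\qquad\widehat P_{n,n-1}=1-q,\qquad\widehat P_{nn}=q .
\]
Put $L=I-\widehat P$, and let $x$ be the indicator of node $n$. Then $(Lx)_n=1-q$, $(Lx)_0=-q^n$, and the other entries vanish. So \eqref{wit} holds with $M=1$ and $\lambda=1-q+q^n\le(1+\log n)/n$. Both assertions follow from Theorem~\ref{thm:static}.
\end{proof}

If $\alpha<1$ in this example, every synchronous solution is linearly exponentially stable in the transverse directions. Linearization therefore gives no warning of the nonsynchronous attractor.

\section{Conclusion and discussion}

Condition (C) settles which signed temporal networks synchronize all agents with a given one-sided Lipschitz rate, and Theorem~\ref{thm:opt} gives the optimal error. In particular, any criterion that uses only $A$ and $\alpha$, and that guarantees synchronization up to a constant in all dimensions, implies (C). Further improvements must use more information about the agents.

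Two limitations remain. First, necessity refers to the class of agents, so a particular system may synchronize although (C) fails. Second, for a fixed dimension $M\le N-2$ the condition is sufficient but, by Theorem~\ref{thm:dim}, not necessary. In that range the Gram matrices obey a nonconvex rank constraint, and we do not have an exact criterion.

\end{document}
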